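\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\title[Matrix biorthogonality and the Cauchy kernel]
{Matrix Biorthogonal Polynomials of Hermite type:
eigenvalue problems through the Cauchy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branquinho, Foulqui\'e Moreno and Ma\~nas proved that three properties of a
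matrix of weights of Hermite type are equivalent: two second order
differential operators are adjoint to each other, the biorthogonal polynomials
are their eigenfunctions, and the second kind functions solve two companion
equations with the same matrix eigenvalues. Their proof goes through a
Riemann--Hilbert problem. We give a short proof from a single Green formula,
which is applied first to polynomials and then to the Cauchy kernel. It treats
all degrees at once, gives the eigenvalues, and does not need the definiteness
hypothesis of the original statement. The same integration by parts also
yields the non-Abelian alternate discrete Painlev\'e~I and discrete
Painlev\'e~I equations of that paper, the first of them with two terms
corrected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Orthogonal polynomials with matrix coefficients go back to Krein~\cite{Krein}.
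In 1997 Dur\'an~\cite{Duran} asked which of them are eigenfunctions of a
second order differential operator, and in 2004 Dur\'an and
Gr\"unbaum~\cite{DG} constructed families of examples. In these works the
eigenvalue problem is reduced to the symmetry of the operator, and the symmetry
to differential equations for a Hermitian matrix of weights.

A second line of work starts from the Riemann--Hilbert problem of Fokas, Its
and Kitaev~\cite{FIK}, whose solution contains the orthogonal polynomials
together with their second kind functions. Matrix versions were developed
in~\cite{CM,GIM}. In 2018 Branquinho, Foulqui\'e Moreno and
Ma\~nas~\cite{BFM} applied this technique to non-Hermitian weights on curves of
the complex plane. Their main theorem, \cite[Theorem~5]{BFM}, carries the
Hermite case of the Dur\'an--Gr\"unbaum equivalence over to biorthogonal
polynomials, and adds to it a characterization by the second kind
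functions.\footnote{We follow the numbering and the formulas of the arXiv
version of~\cite{BFM}.} They also obtained non-Abelian discrete Painlev\'e
equations for the recursion coefficients.

The long part of the proof in~\cite{BFM} is the passage from the polynomials
to the second kind functions. The weight is factorized, the $2N\times2N$
Riemann--Hilbert problem is reduced to one with constant jump, and the
logarithmic derivative of its solution is shown to be entire and is computed
from the expansion at infinity. This leads to second order systems that couple
the degrees $n$ and $n-1$. The coupling terms are then eliminated by bounding
their degrees and taking Cauchy transforms term by term. The later papers on
Laguerre and Jacobi weights~\cite{Laguerre,JacobiRH} and the
survey~\cite{survey} also derive their differential equations from
Riemann--Hilbert problems.

In this work we replace that whole construction by one identity. A second kind
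function is the pairing of a biorthogonal polynomial with the Cauchy kernel
$1/(x-z)$. On this kernel, the operator of the eigenvalue problem acting in $x$
agrees with its Lagrange adjoint acting in $z$. Therefore the Green formula
which gives the equation of the polynomials gives the equation of the second
kind functions as well.

The ingredients have a history. Green's formula and its use for polynomials are
those of~\cite{Duran,DG}, adapted to biorthogonality in~\cite[\S5]{BFM}. For
scalar operators the kernel identity is classical. It is a case of the
interchange of parameter and argument of Abel and Jacobi~\cite{Jacobi}, and of
Euler's integral transformation, see~\cite[Chapter~VIII]{Ince}
and~\cite[\S5.1]{Derezinski}; for the scalar Jacobi functions of the second
kind see~\cite[\S4.61]{Szego}. The closest matrix argument that we know is
in~\cite{BFM} itself, where the opposite implication, from the second kind
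functions to the polynomials, is proved by differentiating the Cauchy integral
and integrating by parts. Our contribution is to observe that this
computation, once it is stated for the kernel alone, also gives the long
implication, so that the Riemann--Hilbert analysis is not needed at any point.
No result of~\cite{BFM} is used below.

The paper is arranged as follows. In \S\,\ref{sec:2} we fix the notation and
justify integration by parts. The main theorem is proved in \S\,\ref{sec:3},
where we also give a converse on the real line. In \S\,\ref{sec:4} we derive
the two discrete Painlev\'e equations.

\section{Matrix biorthogonality and Pearson equations}\label{sec:2}

\subsection{Matrix biorthogonal polynomials}

Let $\gamma\subset\C$ be a smooth oriented simple curve. Each of its two ends
is either at infinity or at a finite point, which then belongs
to~$\gamma$.\footnote{Nothing is lost by excluding closed contours. A solution
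of the linear equations~\eqref{eq:weight} below extends to an entire function,
so on a closed contour its moments vanish and it is not regular.} A prime
denotes the derivative with respect to the complex variable, taken along
$\gamma$ if necessary, and $U|_{\partial\gamma}=0_N$ means that $U$ tends to
the zero matrix at both ends. We write $\N=\{0,1,2,\dots\}$. A matrix of
weights $W\colon\gamma\to\C^{N\times N}$ is \emph{regular} if its moments
\[
W_k=\frac1{2\pi\ii}\int_\gamma x^kW(x)\dd x,\qquad k\in\N,
\]
converge absolutely and all the block matrices $[W_{j+k}]_{j,k=0}^n$ are
invertible. All weights in this paper are assumed to be regular.

Let $\mathcal R$ be the algebra of $N\times N$ matrices of rational functions
without poles on $\gamma$. Its elements grow at most polynomially on $\gamma$,
so the integral
\[
\langle F,G\rangle_W:=\frac1{2\pi\ii}\int_\gamma F(x)W(x)G(x)\dd x,
\qquad F,G\in\mathcal R,
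\]
converges absolutely. Regularity says that, for every $n$, this form is
\emph{nondegenerate} on the matrix polynomials of degree less than $n$: if one
of them is orthogonal to all of them, on either side, then it is zero. Hence
there are unique monic matrix polynomials $P_n^\sL$, $P_n^\sR$ of degree $n$
that are orthogonal to all polynomials of lower degree when placed in the first
and in the second argument, respectively. They satisfy
\begin{equation}\label{eq:bi}
\langle P_n^\sL,P_m^\sR\rangle_W=\delta_{n,m}C_n^{-1},\qquad n,m\in\N,
\end{equation}
with invertible matrices $C_n$.

\subsection{Second kind functions}

For $z\in\C\setminus\gamma$ the \emph{Cauchy kernel} $k_z(x):=(x-z)^{-1}I$
belongs to $\mathcal R$. The \emph{second kind functions} are
\begin{equation}\label{eq:Q}
Q_n^\sL(z):=\langle P_n^\sL,k_z\rangle_W,\qquad
Q_n^\sR(z):=\langle k_z,P_n^\sR\rangle_W .
\end{equation}
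They may be differentiated under the integral sign, because each
$z$-derivative of $k_z$ is bounded on $\gamma$, locally uniformly in $z$.

\subsection{Matrix Pearson equations}

Let $\mathcal S$ be the space of finite sums of products $FWG$ with
$F,G\in\mathcal R$.

\begin{lemma}[Integration by parts]\label{lem:parts}
Suppose that $W$ vanishes at the finite ends of $\gamma$, if there are any,
and satisfies the Pearson equation
\begin{equation}\label{eq:Pearson}
W'=h^\sL W+Wh^\sR
\end{equation}
with matrix polynomials $h^\sL$, $h^\sR$. Then $U'\in\mathcal S$ and
$\int_\gamma U'\dd x=0_N$ for every $U\in\mathcal S$.
\end{lemma}

\begin{proof}
The product rule and~\eqref{eq:Pearson} give $U'\in\mathcal S$. Thus $U$ and
$U'$ are absolutely integrable, and so $U$ has a limit at each end. At an
infinite end the limit is zero because $U$ is integrable, and at a finite end
it is zero because $W$ vanishes there.
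\end{proof}

\section{Second order differential operators}\label{sec:3}

Throughout this section
\[
h^\sL(z)=A^\sL z+B^\sL,\qquad h^\sR(z)=A^\sR z+B^\sR,
\]
and $A^\sL,A^\sR,B^\sL,B^\sR,\alpha^\sL,\alpha^\sR\in\C^{N\times N}$ are
arbitrary.

\subsection{Adjoint operators}

\begin{defi}
We consider the four operators
\begin{align*}
\cL^\sL(F)&:=F''+2F'h^\sL+F\alpha^\sL,&
\cL^\sR(G)&:=G''+2h^\sR G'+\alpha^\sR G,\\
\cD^\sL(U)&:=U''-2(Uh^\sR)'+U\alpha^\sR,&
\cD^\sR(U)&:=U''-2(h^\sL U)'+\alpha^\sL U .
\end{align*}
\end{defi}

The operator $\cD^\sL$ is the Lagrange adjoint of $\cL^\sR$, since the product
rule gives
\begin{equation}\label{eq:Lagrange}
\cD^\sL(U)\,G-U\,\cL^\sR(G)=\big(U'G-UG'-2Uh^\sR G\big)' .
\end{equation}
In the same way $\cD^\sR$ is the Lagrange adjoint of $\cL^\sL$. In this
notation, the hypotheses on $W$ in~\cite[Theorem~5]{BFM} are the equations
\begin{equation}\label{eq:weight}
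\cD^\sL(W)=\alpha^\sL W,\qquad \cD^\sR(W)=W\alpha^\sR,
\end{equation}
and the boundary conditions
\begin{equation}\label{eq:bc}
W|_{\partial\gamma}=(W'-2h^\sL W)|_{\partial\gamma}
=(W'-2Wh^\sR)|_{\partial\gamma}=0_N .
\end{equation}

\begin{lemma}[Green's formula]\label{lem:Green}
If $W$ satisfies~\eqref{eq:weight} and~\eqref{eq:bc}, then
\begin{equation}\label{eq:Green}
\langle\cL^\sL(F),G\rangle_W=\langle F,\cL^\sR(G)\rangle_W,
\qquad F,G\in\mathcal R .
\end{equation}
\end{lemma}

\begin{proof}
The sum of the two equations~\eqref{eq:weight} says that
$(W'-2h^\sL W)+(W'-2Wh^\sR)$ is constant. By~\eqref{eq:bc} the constant is
zero, which is the Pearson equation~\eqref{eq:Pearson}. Consequently,
\[
\cD^\sL(FW)=F''W+2F'(W'-Wh^\sR)+F\,\cD^\sL(W)=\cL^\sL(F)\,W .
\]
Now integrate~\eqref{eq:Lagrange} with $U=FW$. The right hand side contributes
zero by Lemma~\ref{lem:parts}.
\end{proof}

The next lemma is the one that takes the place of the Riemann--Hilbert problem.
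It assumes no differential equation for $W$.

\begin{lemma}[Cauchy kernel]\label{lem:kernel}
For $n\in\N$ and $z\in\C\setminus\gamma$,
\[
\cD^\sL(Q_n^\sL)(z)=\langle P_n^\sL,\cL^\sR(k_z)\rangle_W,\qquad
\cD^\sR(Q_n^\sR)(z)=\langle\cL^\sL(k_z),P_n^\sR\rangle_W .
\]
\end{lemma}

\begin{proof}
The matrix $k=k_z(x)$ is scalar, and $\partial_zk=-\partial_xk$. If
$h(z)=Az+B$, then $h(z)k=h(x)k-A$, and so
$-\partial_z\big(h(z)k\big)=h(x)\,\partial_xk$. Therefore
\[
\cD^\sL_z(k)=\cL^\sR_x(k),\qquad \cD^\sR_z(k)=\cL^\sL_x(k),
\]
where the subscript indicates the variable of differentiation. The
coefficients of $\cD^\sL_z$ act on the right, so this operator commutes with
left multiplication by $P_n^\sL(x)W(x)$. Likewise $\cD^\sR_z$ commutes with
right multiplication by $W(x)P_n^\sR(x)$. It remains to
differentiate~\eqref{eq:Q} under the integral sign.
\end{proof}

\subsection{Eigenvalue problems}

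Theorem~5 of~\cite{BFM} states that the three conditions below are equivalent,
under the additional assumption that $A^\sL$ and $A^\sR$ are negative definite.

\begin{teo}[Eigenvalue problems for weights of Hermite type]\label{teo:main}
Let $W$ be a regular matrix of weights that satisfies~\eqref{eq:weight}
and~\eqref{eq:bc}, and put
\begin{equation}\label{eq:lambda}
\lambda_n^\sL:=2nA^\sL+\alpha^\sL,\qquad \lambda_n^\sR:=2nA^\sR+\alpha^\sR .
\end{equation}
Then the following conditions all hold; in particular, they are equivalent.
\begin{enumerate}
\item[\rm i)] $\cL^\sR=(\cL^\sL)^*$, that is,
$\langle\cL^\sL(F),G\rangle_W=\langle F,\cL^\sR(G)\rangle_W$ for all matrix
polynomials $F$ and $G$.
\item[\rm ii)] For all $n\in\N$,
\[
\cL^\sL(P_n^\sL)=\lambda_n^\sL P_n^\sL,\qquad
\cL^\sR(P_n^\sR)=P_n^\sR\lambda_n^\sR,\qquad
\lambda_n^\sL C_n^{-1}=C_n^{-1}\lambda_n^\sR .
\]
\item[\rm iii)] For all $n\in\N$, on $\C\setminus\gamma$,
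\begin{align*}
(Q_n^\sL)''-2(Q_n^\sL)'h^\sR+Q_n^\sL(\alpha^\sR-2A^\sR)
 &=\lambda_n^\sL Q_n^\sL,\\
(Q_n^\sR)''-2h^\sL(Q_n^\sR)'+(\alpha^\sL-2A^\sL)Q_n^\sR
 &=Q_n^\sR\lambda_n^\sR .
\end{align*}
\end{enumerate}
\end{teo}

\begin{proof}
\textbf{i)} This is~\eqref{eq:Green} for polynomials.

\textbf{ii)} The operators $\cL^\sL$ and $\cL^\sR$ do not raise the degree, and
the coefficient of $z^n$ in $\cL^\sL(P_n^\sL)$ is $\lambda_n^\sL$. So
$S:=\cL^\sL(P_n^\sL)-\lambda_n^\sL P_n^\sL$ has degree less than $n$. For every
polynomial $G$ of degree less than $n$, condition i) and orthogonality give
\[
\langle S,G\rangle_W=\langle P_n^\sL,\cL^\sR(G)\rangle_W
-\lambda_n^\sL\langle P_n^\sL,G\rangle_W=0_N .
\]
By nondegeneracy $S=0_N$. Exchanging the two sides gives
$\cL^\sR(P_n^\sR)=P_n^\sR\lambda_n^\sR$. The third identity is then i) with
$F=P_n^\sL$ and $G=P_n^\sR$.

\textbf{iii)} The left hand sides are $\cD^\sL(Q_n^\sL)$ and
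$\cD^\sR(Q_n^\sR)$. Using in turn Lemma~\ref{lem:kernel},
formula~\eqref{eq:Green} and ii), we get
\begin{align*}
\cD^\sL(Q_n^\sL)(z)&=\langle P_n^\sL,\cL^\sR(k_z)\rangle_W
=\langle\cL^\sL(P_n^\sL),k_z\rangle_W=\lambda_n^\sL Q_n^\sL(z),\\
\cD^\sR(Q_n^\sR)(z)&=\langle\cL^\sL(k_z),P_n^\sR\rangle_W
=\langle k_z,\cL^\sR(P_n^\sR)\rangle_W=Q_n^\sR(z)\lambda_n^\sR .\qedhere
\end{align*}
\end{proof}

This completes the proof of the main theorem. The rest of the section consists
of complements.

\begin{rem}
The eigenvalues are left unspecified in~\cite{BFM}, but~\eqref{eq:lambda} is
the only possible choice. In ii) this is seen from the leading coefficients.
For iii), suppose that $\Lambda Q_n^\sL=0_N$ with a constant matrix $\Lambda$.
By Plemelj's formula the jump of $Q_n^\sL$ across $\gamma$ is $P_n^\sL W$.
Hence $\Lambda P_n^\sL W=0_N$, and $\Lambda=0_N$ by~\eqref{eq:bi}. The same
argument applies to $Q_n^\sR$.
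\end{rem}

\begin{rem}
The symmetric reduction is the case $W=W^\top$, $h^\sR=(h^\sL)^\top$,
$\alpha^\sR=(\alpha^\sL)^\top$. The Hermitian reduction is the case
$\gamma=\R$, $W=W^\dagger$, $h^\sR(z)=(h^\sL(\bar z))^\dagger$,
$\alpha^\sR=(\alpha^\sL)^\dagger$. In both of them either equation
in~\eqref{eq:weight} implies the other.
\end{rem}

\begin{rem}
Lemma~\ref{lem:kernel} holds for operators of any order,
$\cL^\sR(G)=\sum_ja_jG^{(j)}$ and $\cD^\sL(U)=\sum_j(-1)^j(Ua_j)^{(j)}$, whose
coefficients are matrix polynomials with $\deg a_j\le j$. Indeed,
$(a_j(x)-a_j(z))/(x-z)$ is a polynomial of degree less than $j$ in $z$, and
$\partial_z^j$ annihilates it.
\end{rem}

\subsection{A converse on the real line}

The hypothesis~\eqref{eq:weight}, which we took from~\cite{BFM}, forces all
three conditions to be true. For exponentially decaying weights on $\R$ the
conditions remain equivalent when this hypothesis is dropped.

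\begin{pro}
Let $W$ be a regular matrix of weights of class $C^2$ on $\gamma=\R$, and
suppose that $W$, $W'$ and $W''$ are $O(e^{-\varepsilon|x|})$ for some
$\varepsilon>0$. Then each of the conditions {\rm i)}, {\rm ii)} and
{\rm iii)}, with the eigenvalues~\eqref{eq:lambda}, is equivalent
to~\eqref{eq:weight}.
\end{pro}

\begin{proof}
The decay gives~\eqref{eq:bc}, so~\eqref{eq:weight} implies the three
conditions by Theorem~\ref{teo:main}. Conversely, let
$E:=\cD^\sL(W)-\alpha^\sL W$, which is continuous and decays exponentially.
Integrating~\eqref{eq:Lagrange} with $U=W$ we find
\begin{equation}\label{eq:E}
\frac1{2\pi\ii}\int_\R EG\dd x
=\langle I,\cL^\sR(G)\rangle_W-\alpha^\sL\langle I,G\rangle_W,
\qquad G\in\mathcal R .
\end{equation}
Under i) the right hand side vanishes for every polynomial $G$, because
$\cL^\sL(I)=\alpha^\sL$. Under ii) its value at $G=P_n^\sR$ is
$\delta_{n,0}(C_0^{-1}\lambda_0^\sR-\lambda_0^\sL C_0^{-1})=0_N$. In both cases
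all moments of $E$ vanish. The Fourier transform of $E$ is analytic in a strip
around $\R$ and has zero Taylor series at the origin, so $E=0_N$.

Under iii) take $G=k_z$. By Lemma~\ref{lem:kernel} the right hand side
of~\eqref{eq:E} is $\cD^\sL(Q_0^\sL)-\lambda_0^\sL Q_0^\sL=0_N$. Thus the
Cauchy transform of $E$ vanishes off $\R$, and $E=0_N$ by Stieltjes inversion.
The second equation in~\eqref{eq:weight} follows in each case by exchanging the
two sides.
\end{proof}

\section{Nonlinear difference equations for the recursion coefficients}
\label{sec:4}

The discrete Painlev\'e equations are the other main application of the
Riemann--Hilbert problem in~\cite{BFM}. They follow directly from
Lemma~\ref{lem:parts}. The method is that of Freud~\cite{Freud}, see
also~\cite{Magnus}. Ladder relations for matrix weights were found
in~\cite{DI}, and Dea\~no, Eijsvoogel and Rom\'an~\cite{DER} used integration
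by parts and comparison of coefficients, as we do here, for the Hermitian
weights $e^{-v(x)}e^{xA}e^{xA^\dagger}$ with scalar $v$.

\subsection{A structure relation}

We write $P_n=P_n^\sL$. Expanding $zP_n$ by means of~\eqref{eq:bi} gives the
three term relation
\[
zP_n=P_{n+1}+\beta_nP_n+\gamma_nP_{n-1},\qquad
\gamma_0=0_N,\qquad \gamma_{n+1}=C_{n+1}^{-1}C_n .
\]
Put $P_n=Iz^n-s_nz^{n-1}-t_nz^{n-2}+\cdots$. The coefficients of $z^n$ and
$z^{n-1}$ in this relation give
\begin{equation}\label{eq:st}
s_{n+1}=s_n+\beta_n,\qquad t_{n+1}=t_n+\gamma_n-\beta_ns_n,
\end{equation}
so that
\[
s_n=\sum_{k=0}^{n-1}\beta_k,\qquad
t_n=\sum_{m=1}^{n-1}\gamma_m-\sum_{0\le k<m\le n-1}\beta_m\beta_k .
\]

\begin{lemma}\label{lem:structure}
Let both ends of $\gamma$ be at infinity, and let $W'=hW$, where $h$ is a
matrix polynomial of degree at most $d$, with $d\ge1$. Then, for every
$n\in\N$, there are matrices $a_{n,j}$ such that
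\begin{equation}\label{eq:structure}
P_n'+P_nh=\sum_{j=1}^da_{n,j}P_{n+j},\qquad a_{n,1}\gamma_{n+1}=-(n+1)I .
\end{equation}
\end{lemma}

\begin{proof}
Write $P_n'+P_nh=\sum_{m=0}^{n+d}c_mP_m$. Lemma~\ref{lem:parts}, with
$U=P_nWP_m^\sR$, gives
\[
c_mC_m^{-1}=\langle P_n'+P_nh,P_m^\sR\rangle_W
=-\langle P_n,(P_m^\sR)'\rangle_W .
\]
The last expression is $0_N$ for $m\le n$, and it is $-(n+1)C_n^{-1}$ for
$m=n+1$.
\end{proof}

\subsection{The matrix alt-dPI system}

\begin{pro}[Matrix alt-dPI system]\label{pro:alt}
Let both ends of $\gamma$ be at infinity, and let $W$ be a regular matrix of
weights with $W'=(\lambda+\mu z+\nu z^2)W$, where
$\lambda,\mu,\nu\in\C^{N\times N}$. Then, for all $n\in\N$,
\begin{gather}
\big(\mu+[\nu,s_n]+\nu(\beta_n+\beta_{n+1})\big)\gamma_{n+1}=-(n+1)I,
\label{eq:alt1}\\
\lambda+\mu\beta_n+\nu(\gamma_n+\gamma_{n+1}+\beta_n^2)
+[\mu,s_n]+[\nu,t_n]+[\nu,s_n](s_n+\beta_n)=0_N .
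\label{eq:alt2}
\end{gather}
\end{pro}

\begin{proof}
Take $d=2$ in~\eqref{eq:structure}. The coefficients of $z^{n+2}$, $z^{n+1}$
and $z^n$ give
\[
a_{n,2}=\nu,\qquad a_{n,1}=\mu-s_n\nu+\nu s_{n+2},\qquad
\lambda-s_n\mu-t_n\nu+\nu t_{n+2}+a_{n,1}s_{n+1}=0_N .
\]
By~\eqref{eq:st}, $a_{n,1}$ is the first factor in~\eqref{eq:alt1}, which
proves that equation. Again by~\eqref{eq:st},
\[
\nu t_{n+2}+a_{n,1}s_{n+1}
=\nu t_n+\nu(\gamma_n+\gamma_{n+1}+\beta_n^2)
+\big(\mu+[\nu,s_n]\big)(s_n+\beta_n),
\]
and the third relation becomes~\eqref{eq:alt2}.
\end{proof}

\begin{rem}
This is \cite[Proposition~9]{BFM}, with corrections. The letter $\gamma$ is
printed there twice in place of $\nu$, and the second equation contains
$-\mu\beta_n+[\mu,s_n]\beta_n$ where~\eqref{eq:alt2} has
$\mu\beta_n+[\nu,s_n]\beta_n$. The sign can be checked at $n=0$. We have
$W_1=\beta_0W_0$ and $W_2=(\gamma_1+\beta_0^2)W_0$, so
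$\int_\gamma W'\dd x=0_N$ reads
$\lambda+\mu\beta_0+\nu(\gamma_1+\beta_0^2)=0_N$.
\end{rem}

\subsection{The matrix dPI equation}

\begin{pro}[Matrix dPI equation]
Let $W$ be a regular matrix of weights on $\gamma=\R$ with
$W'=(\mu z+\nu z^3)W$, where $\mu,\nu\in\C^{N\times N}$. Then, for all
$n\in\N$,
\[
\Big(\mu+\nu(\gamma_n+\gamma_{n+1}+\gamma_{n+2})
+\Big[\nu,\sum_{k=1}^{n-1}\gamma_k\Big]\Big)\gamma_{n+1}=-(n+1)I .
\]
\end{pro}

\begin{proof}
The functions $W(x)$ and $W(-x)$ solve the same linear equation and agree at
the origin, so $W$ is even. By uniqueness $P_n$ has the parity of $n$. Hence
$\beta_n=0_N$, and $a_{n,2}=0_N$ in~\eqref{eq:structure} with $d=3$. The
coefficients of $z^{n+3}$ and $z^{n+1}$ give $a_{n,3}=\nu$ and
\[
a_{n,1}=\mu-t_n\nu+\nu t_{n+3}
=\mu+\nu(\gamma_n+\gamma_{n+1}+\gamma_{n+2})+[\nu,t_n].
\]
Since $t_n=\sum_{k=1}^{n-1}\gamma_k$, the claim is the second identity
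in~\eqref{eq:structure}.
\end{proof}

This is \cite[Proposition~11]{BFM}. For $\nu=-I$ the commutator vanishes and
one recovers the matrix dPI equation of~\cite{CM}.

\end{document}
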